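# Universal endpoint estimates for Landau–de Gennes minimizers with line defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Wang and Wang proved that three-dimensional Landau–de Gennes minimizers that are uniformly bounded and have energy $O(\log\frac1\varepsilon)$ are locally compact in $W^{1,p}$ for $p<2$ and have locally bounded bulk energy. We remove both hypotheses and reach the endpoint. Every local minimizer satisfies interior bounds for $\nabla Q$ in $L^{2,\infty}$ and for $D^2Q$ in $L^{1,\infty}$, independent of $\varepsilon$ and of the boundary values. For bounded minimizers, these estimates hold in every dimension and for every vacuum manifold with finite fundamental group. We also prove them up to the boundary of $C^2$ domains, for Dirichlet data with defects.

## 1. Introduction

Let $n\ge2$, let $f\in C^\infty(\mathbb R^m,[0,\infty))$, and set
$$E_\varepsilon(u,U)=\int_U \tfrac12|\nabla u|^2+\varepsilon^{-2}f(u).$$
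We assume throughout:

**(H)** The set $N=f^{-1}(0)$ is a compact connected smooth submanifold without boundary, $\pi_1(N)$ is finite, and $D^2f(p)$ is positive definite on $(T_pN)^\perp$ for every $p\in N$.

Write $d(y)=\operatorname{dist}(y,N)$. A *local minimizer* in $\Omega$ is a map of locally finite energy that minimizes $E_\varepsilon$, for its own boundary values, on every ball compactly contained in $\Omega$.

The main example is the Landau–de Gennes potential on symmetric traceless $3\times3$ matrices,
$$f(Q)=k-\tfrac{a_0}2|Q|^2-\tfrac{b_0}3\operatorname{tr}Q^3+\tfrac{c_0}4|Q|^4,\qquad a_0\ge0,\quad b_0,c_0>0,$$
with $k$ chosen so that $\min f=0$. Here $N=\{s_*(\nu\otimes\nu-\frac13I):\nu\in S^2\}\cong\mathbb{RP}^2$ for some $s_*>0$. The normal eigenvalues of $D^2f$ are $b_0s_*$ and $2a_0+b_0s_*/3$, so (H) holds.

### Previous results

For the complex Ginzburg–Landau energy, local $W^{1,p}$ bounds with $p<2$ are due to Bourgain, Brezis and Mironescu [BBM]. Local potential bounds are due to Bethuel, Orlandi and Smets [BOS].

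Canevari [Can] described the line defects of three-dimensional Landau–de Gennes minimizers under the hypotheses
$$E_\varepsilon(u_\varepsilon,\Omega)\le M(\log\tfrac1\varepsilon+1),\qquad |u_\varepsilon|\le M. \tag{1.1}$$
The strongest later results that I know are the following.

* Fu, Wang and Wang [FWW, Theorem 1.1] treat the Landau–de Gennes model with $n=3$ under (1.1). They prove local bounds for $\varepsilon^{-2}\int f(u_\varepsilon)$, and local bounds and compactness in $W^{1,p}$ for $p<2$.
* Canevari, Fu and Wang [CFW2, Theorem 3] extend these bounds up to the boundary and to general $N$ with finite fundamental group, again for $n=3$ and $p<2$. They assume a strongly convex $C^{2,1}$ domain and boundary data with finitely many defects of a prescribed form.
* The same authors [CFW1] prove a clearing-out theorem and describe the limiting energy measure in all dimensions $n\ge 3$, under (1.1).

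Uniform weak-$L^2$ gradient bounds are known in the plane [ST, MRV]. Bounds in $W^{1,q}$, $q<2$, for the related $p$-harmonic relaxation are proved in [BVV]. Anisotropic energies are treated in [CL] in the regime of bounded energy.

### New results

Set
$$G=G_\varepsilon(u)=|\nabla u|^2+|D^2u|+\varepsilon^{-2}d(u).$$
The distance appears here to the first power.

**Theorem 1.** *Let $0<\varepsilon\le r$, and let $u$ be a local minimizer in $B_{2r}\subset\mathbb R^n$ with $|u|\le M$. Then the following hold with $C=C(n,f,M)$.*

*(a) For every $t>0$,*
$$t\,\big|\{x\in B_r: G(x)>t\}\big|\le Cr^{n-2}.$$

*(b) $E_\varepsilon(u,B_r)\le Cr^{n-2}\log(2r/\varepsilon)$ and $\varepsilon^{-2}\int_{B_r}f(u)\le Cr^{n-2}$.*

*(c) For $\kappa>0$ and $\varepsilon\le s\le r$, the set $\{x\in B_r:d(u(x))\ge\kappa\}$ is covered by $C(n,f,M,\kappa)(r/s)^{n-2}$ balls of radius $s$.*

*For the Landau–de Gennes potential the hypothesis $|u|\le M$ can be omitted, and $C=C(n,a_0,b_0,c_0)$.*

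**Corollary 2.** *Consider the set of all Landau–de Gennes local minimizers in a domain $\Omega$, for all $\varepsilon\in(0,1]$. Their gradients are bounded in $L^{2,\infty}_{\rm loc}(\Omega)$, and the set is relatively compact in $W^{1,p}_{\rm loc}(\Omega)$ for every $1\le p<2$. The same holds under (H) for local minimizers with $|u|\le M$.*

Thus for the Landau–de Gennes model (1.1) holds automatically on compact subsets, and the theorem of [FWW] holds without its hypotheses. Part (a) also strengthens the potential bound. It gives $|\{d(u)>\lambda\}\cap B_r|\le C\varepsilon^2r^{n-2}/\lambda$, and hence
$$\int_{B_r}f(u)^\gamma\le C_\gamma\varepsilon^2r^{n-2}\qquad\text{for every }\gamma>\tfrac12 .$$
Section 6 shows that $L^{2,\infty}$ cannot be replaced by $L^{2,s}$ for any $s<\infty$, and that the finiteness of $\pi_1(N)$ cannot be dropped.

**Theorem 3.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, $n\ge3$, $0<\varepsilon\le1$ and $0\le\beta<n-2$. Let $\Sigma\subset\partial\Omega$ be a compact set that is covered by $Ms^{-\beta}$ balls of radius $s$ for each $s\in(0,1]$. Put*
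$$d_\Sigma=\max\{\varepsilon,\min\{1,\operatorname{dist}(\cdot,\Sigma)\}\}.$$
*Let $g\in C^2(\partial\Omega,\mathbb R^m)$ satisfy $|\nabla^jg|\le Md_\Sigma^{-j}$ for $j=0,1,2$, and $g(x)\in N$ when $\operatorname{dist}(x,\Sigma)>M\varepsilon$. If $u$ minimizes $E_\varepsilon(\cdot,\Omega)$ with boundary values $g$ and $|u|\le M$, then*
$$\sup_{t>0}t\,|\{x\in\Omega:G>t\}|+\frac1{\varepsilon^{2}}\int_\Omega f(u)+\frac{E_\varepsilon(u,\Omega)}{\log(2/\varepsilon)}\le C(n,f,M,\beta,\Omega).$$

The case $n=3$, $\beta=0$ contains the setting of [CFW2, Theorem 3]. It improves that theorem to the endpoint and removes the convexity assumption.

The first half of our argument uses no monotonicity formula. It therefore applies to unequal elastic constants, where we reach the endpoint up to a logarithm.

**Theorem 4.** *Let $\mathcal W$ be a positive definite quadratic form on $\mathbb R^{m\times n}$ and let $0<\varepsilon\le1$. Let $u$ be a local minimizer of $\int \mathcal W(\nabla u)+\varepsilon^{-2}f(u)$ in $B_2$ with $|u|\le M$. Then, with $C=C(n,f,M,\mathcal W)$,*
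$$E_\varepsilon(u,B_1)\le C\log\frac2\varepsilon,\qquad |\{x\in B_1:|\nabla u|^2>t\}|\le C\,\frac{\log(2+t)}t .$$
*In particular, $\nabla u$ is bounded in $L^p(B_1)$ for each $p<2$, uniformly in $\varepsilon$.*

### Method

We compare $u$ with a map built on a randomly translated grid, in the manner of Luckhaus [Luc]. Since $\pi_1(N)$ is finite, each two-dimensional cell costs at most a fixed multiple of $\log\frac1\varepsilon$ beyond its boundary energy. Hole filling then gives the logarithmic energy bound. This is an analogue of the universal bounds for harmonic maps into simply connected targets [HKL], where Gehring's lemma is also used, and for area minimizers modulo an integer (cf. [Mor]).

The same comparison gives two clearing-out statements. The first assumes small energy. For isotropic minimizers it is due to [Can, CFW1], and we borrow from [CFW1] the idea of adapting the mesh to the energy. The second assumes only that the *potential* is small. It lets us count defects at every scale down to $\varepsilon$ with no logarithmic loss, and this yields the endpoint.

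The decomposition by the scale at which the energy becomes bounded follows [FWW]. Averaging the monotonicity formula over $\log\frac1\varepsilon$ scales to bound the potential follows [BOS, FWW].

### Notation and standard facts

Enlarge $M$ so that $N\subset\bar B_M\subset\mathbb R^m$. On $\bar B_M$ we have $cd^2\le f\le Cd^2$ and $|Df|\le Cd$. Fix $\delta>0$ such that the nearest-point projection $\Pi$ onto $N$ is smooth on $\{d<2\delta\}$ and
$$Dd\cdot Df\ge cd,\qquad D^2d\ge-C\qquad\text{on }\{0<d\le\delta\}. \tag{1.2}$$
The first inequality follows from Taylor's formula. The second follows from $d\,D^2d=I-D\Pi-Dd\otimes Dd$, because $I-D\Pi(y)$ is within $O(d(y))$ of the orthogonal projection onto the normal space at $\Pi(y)$.

The universal cover $\tilde N$ is compact and carries the pulled-back metric. We write $K_r(x)=x+(-r,r)^n$, $K_r=K_r(0)$, and $\langle w\rangle_K$ for the mean of $w$ on $K$. Besides the interior and boundary $W^{2,p}$ estimates [GT, Chapter 9], we use three facts.

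**(F1)** Let $D$ be the unit disc. Every null-homotopic $\gamma\in H^1(\partial D,N)$ is the trace of some $v\in H^1(D,N)$ with $\int_D|\nabla v|^2\le C\int_{\partial D}|\gamma'|^2$. This is the Hardt–Lin extension [HL, §6] applied to $\tilde N$; see [CFW1, Lemma 2.7] for this formulation.

**(F2)** [Giu, Lemma 6.1] Let $Z\ge0$ be bounded on $[\frac12,1]$, $0\le\theta<1$ and $k>0$. If $Z(s)\le\theta Z(t)+B(t-s)^{-k}$ for all $s<t$, then $Z(\frac12)\le C(\theta,k)B$.

**(F3)** (Gehring's lemma, [Giu, Theorem 6.6]) Let $0<\alpha<1$ and $0\le w\in L^1(K_{1/2})$. Suppose that $\langle w\rangle_{K_{r/2}(x)}\le B\langle w^\alpha\rangle_{K_r(x)}^{1/\alpha}$ whenever $K_r(x)\subset K_{1/2}$. Then $\|w\|_{L^q(K_{1/4})}\le C\|w\|_{L^1(K_{1/2})}$, where $q>1$ and $C$ depend only on $n,\alpha,B$.

## 2. A comparison inequality

Put
$$e=|\nabla u|^2+\varepsilon^{-2}d(u)^2,\qquad F(u,U)=\int_Ue,\qquad P(U)=\varepsilon^{-2}\int_Ud(u)^2 .$$
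On a $k$-dimensional cell, $F$ is defined using the tangential gradient and $\mathcal H^k$. We abbreviate
$$F(U)=F(u,U),\qquad F(s)=F(K_s),\qquad \Theta(x,r)=r^{2-n}F(K_r(x)).$$

The following class covers the interior, boundary and anisotropic problems at once.

**Definition.** Fix $A\ge1$, and let $\varepsilon>0$ and $0\le\ell\le A$. A Lipschitz map $u:K_1\to\bar B_M$ belongs to $\mathcal Q(\varepsilon,\ell)$ if the following hold for some $z\in[-\infty,\infty)$.

* **(Q1)** $|\nabla u|\le A/\varepsilon$.
* **(Q2)** On $K_1\cap\{x_n\le z\}$, the map $u$ is $N$-valued, $\ell$-Lipschitz and independent of $x_n$.
* **(Q3)** $F(u,R)\le AF(v,R)$ for every open axis-parallel box $R\subset K_1\cap\{x_n>z\}$ and every $v\in H^1(R,\bar B_M)$ with the same trace as $u$.

The interior case is $z=-\infty$, $\ell=0$. In Sections 2 and 3, constants depend only on $n,N,M,A$.

If $K_r(x)\subset K_1$, then $u(x+r\,\cdot)\in\mathcal Q(\varepsilon/r,r\ell)$, and its energy in $K_1$ is $\Theta(x,r)$. By (Q1),
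$$\Theta(x,r)\le C_0(r/\varepsilon)^2. \tag{2.1}$$

**Lemma 2.1.** *Let $\sigma$ be a rectangle with sides in $[h,2h]$, where $h\ge\varepsilon$. Every Lipschitz map $w:\partial\sigma\to\bar B_M$ has an extension $v\in H^1(\sigma,\bar B_M)$ with*
$$F(v,\sigma)\le ChF(w,\partial\sigma)+C\log(2h/\varepsilon).$$
*The last term can be omitted if $d(w)\le\delta$ and $\Pi\circ w$ is null-homotopic.*

*Proof.* After scaling and a bi-Lipschitz change of variables, $\sigma=D$, $h=1$ and $\varepsilon\le1$. We first find a loop $\gamma$ in $N$ with
$$\int_{\partial D}|\gamma'|^2+\varepsilon^{-2}|\gamma-w|^2\le CF(w,\partial D). \tag{2.2}$$
If $d(w)\le\delta$, take $\gamma=\Pi\circ w$. Otherwise, divide $\partial D$ into equal arcs $I$ of length comparable to $\varepsilon$. On each arc,
$$(\operatorname{osc}_Iw)^2+\max_Id(w)^2\le C\varepsilon F(w,I).$$
At each division point let $\gamma$ be a point of $N$ nearest to $w$, and join these points by constant-speed minimizing geodesics. Intrinsic and Euclidean distances on $N$ are comparable, so (2.2) follows.

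On $\frac12<|x|<1$, interpolate linearly between $\gamma$ and $w$. By (2.2) this costs at most $CF(w,\partial D)$. If $\gamma$ is null-homotopic, (F1) finishes the proof with no logarithm.

In general, fix $p_0\in N$ and smooth loops $\gamma_1,\dots,\gamma_J$ representing all elements of $\pi_1(N,p_0)$. Let $\alpha$ be a minimizing geodesic from $p_0$ to the initial point of $\gamma$. Choose $j$ such that the concatenation $\alpha\gamma\alpha^{-1}\gamma_j^{-1}$ is null-homotopic.

Cut the annulus $\frac14<|x|<\frac12$ along a radius. Prescribe $\gamma$ on the outer circle, $\gamma_j$ on the inner circle, and $\alpha$ on both sides of the cut. By (F1), applied on the resulting rectangle, these data have an $N$-valued extension of energy at most $C(1+\int|\gamma'|^2)$. On $|x|<\frac14$ use $\min\{1,4|x|/\varepsilon\}\,\gamma_j(x/|x|)$, whose energy is at most $C\log(2/\varepsilon)$. ∎

For the rest of this section let $u\in\mathcal Q(\varepsilon,\ell)$ and
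$$\tfrac12\le s<t\le1,\qquad h=\tfrac13(t-s)\ge\varepsilon .$$
Choose $y$ uniformly at random in $[0,h)^n$, and consider the cubical grid with vertices $y+h\mathbb Z^n$. Let $R_y$ be the smallest closed box made of grid cubes that contains $K_{s+h}$. Then $R_y\subset K_{s+2h}$. Let $\Gamma^k_y$ be the $k$-skeleton of $R_y$. For Borel $\psi\ge0$, Fubini's theorem gives
$$\mathbb E\int_{\Gamma_y^k}\psi\,d\mathcal H^k\le\binom nk h^{k-n}\int_{K_{s+2h}}\psi . \tag{2.3}$$
For almost every $y$, a given Lipschitz map is differentiable $\mathcal H^k$-a.e. on each $\Gamma^k_y$. We consider only such $y$.

Call $y$ *$\omega$-liftable* if $d(u)\le\delta$ on $\Gamma^1_y$ and $\Pi\circ u|_{\Gamma_y^1}$ has a continuous lift to $\tilde N$ whose image has diameter at most $\omega$. Call $y$ *liftable* if this holds with $\omega=\operatorname{diam}\tilde N$.

**Lemma 2.2.** *There is a constant $\theta\in(0,1)$ such that*
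$$F(s)\le\theta F(t)+Ch^{-2}\log(2h/\varepsilon). \tag{2.4}$$
*If $y$ is $\omega$-liftable with probability at least $\frac12$, then also*
$$F(s)\le\theta F(t)+C(\omega^2h^{-2}+\ell^2). \tag{2.5}$$

*Proof.* If $z\ge s$, then $F(s)\le C\ell^2$ and both claims hold. Assume $z<s$.

*Choice of the cells.* By (2.3) and Markov's inequality, with probability at least $\frac34$,
$$\sum_{k<n}h^{n-k}\int_{\Gamma_y^k\cap\partial R_y}e\,d\mathcal H^k\le C(F(t)-F(s)).$$
Fix such a $y$. When proving (2.5), take it also $\omega$-liftable. When proving (2.4), set $\omega=\operatorname{diam}\tilde N$.

The box $R=R_y\cap\{x_n\ge z\}$ has height greater than $h$. Subdivide it by the grid, merging the lowest layer with the next one if it is thinner than $h$. There are at most $Ch^{-n}$ cells, and their sides lie in $[h,2h]$. Each $k$-cell of $\partial R$ lies in $\Gamma^k_y\cap\partial R_y$ or in $\{x_n=z\}$. Using (Q2), we get
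$$b_k:=h^{n-k}\sum_{\sigma\subset\partial R,\ \dim\sigma=k}F(u,\sigma)\le C\big(F(t)-F(s)+\ell^2\big).$$

In the liftable case, $\Pi\circ u$ also has a lift of diameter at most $\omega$ on the 1-skeleton of $R$. Indeed, the only new edges lie in $\{x_n=z\}$. By (Q2), we may copy the lift to them from the edges of $\Gamma^1_y$ directly below.

*Vertices and edges.* For each vertex $a$, choose a point $p_a\in N$ nearest to $u(a)$ and a lift $\tilde p_a\in\tilde N$. In the liftable case, let $\tilde p_a$ be the value of the lift just constructed. Set $v=u$ on $\partial R$, and $v(a)=p_a$ at interior vertices.

Divide each edge $[a,a']\not\subset\partial R$ into three equal parts. On these, let $v$ traverse at constant speed:

1. the segment from $v(a)$ to $p_a$;
2. the projection of a minimizing geodesic from $\tilde p_a$ to $\tilde p_{a'}$;
3. the segment from $p_{a'}$ to $v(a')$.

Since $h\ge\varepsilon$,
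$$F(v,[a,a'])\le Ch\varepsilon^{-2}\big(d(v(a))^2+d(v(a'))^2\big)+C\omega^2/h .$$
Writing $a_k=h^{n-k}\sum_{\dim\sigma=k}F(v,\sigma)$, we obtain $a_1\le b_1+Cb_0+C\omega^2h^{-2}$.

*Two-cells.* Extend $v$ to the 2-cells not contained in $\partial R$ by Lemma 2.1. This gives
$$a_2\le b_2+Ca_1+Ch^{-2}\log(2h/\varepsilon).$$
In the liftable case, $d(v)\le\delta$ on the 1-skeleton and $\Pi\circ v$ lifts there by construction. It is then null-homotopic on the boundary of every 2-cell, so the logarithmic term is absent.

*Higher cells.* For $k=3,\dots,n$, extend $v$ to each $k$-cell $\sigma\not\subset\partial R$ homogeneously of degree zero about its centre. Since $k\ge3$, the extension is in $H^1$ and $F(v,\sigma)\le ChF(v,\partial\sigma)$. Hence $a_k\le b_k+Ca_{k-1}$.

Finally, $a_n=F(v,R)$ and $F(s)\le F(u,R)+C\ell^2$. By (Q3),
$$F(s)\le C_1(F(t)-F(s))+C(\ell^2+\omega^2h^{-2})+Ch^{-2}\log(2h/\varepsilon),$$
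without the last term in the liftable case. Add $C_1F(s)$ to both sides and take $\theta=C_1/(1+C_1)$. In (2.4), the terms in $\ell$ and $\omega$ are absorbed by the logarithmic term. ∎

We need two consequences of (2.3). A Lipschitz function $\psi\ge0$ satisfies $\max_I\psi^2\le\int_I(h^{-1}\psi^2+2\psi|\psi'|)$ on each edge $I$. Therefore
$$\mathbb P\Big(\max_{\Gamma^1_y}\psi>\lambda\Big)\le C\lambda^{-2}h^{-n}\int_{K_{s+2h}}\big(\psi^2+h\psi|\nabla\psi|\big). \tag{2.6}$$
Next, suppose $|\nabla w|\le C/\tau$ with $\tau\le h$. If $d(w)>\delta$ at a point of a 2-cell, then $d(w)\ge\delta/2$ on a part of that cell of area at least $c\tau^2$. Therefore
$$\mathbb P\Big(\max_{\Gamma^2_y}d(w)>\delta\Big)\le Ch^{2-n}\tau^{-2}\int_{K_{s+2h}}d(w)^2. \tag{2.7}$$

**Lemma 2.3.** *The probability that $y$ is not liftable is at most*

*(a) $Ch^{2-n}P(K_t)$;*

*(b) $Ch^{2-n}F(t)/\log(h/\varepsilon)$, if $h>\varepsilon$.*

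*Proof.* The complex $\Gamma_y^2$ is simply connected, so every continuous map from it to $N$ lifts to $\tilde N$. Thus (a) follows from (2.7) with $w=u$ and $\tau=\varepsilon$.

For (b), let $\zeta$ be a radial mollifier supported in the unit ball, and write $w_\tau=w*\zeta_\tau$. Since $|1-\hat\zeta(\xi)|\le C\min\{|\xi|^2,1\}$, Plancherel's theorem gives
$$\int_0^\infty\|w-w_\tau\|_{L^2(\mathbb R^n)}^2\,\frac{d\tau}{\tau^3}\le C\|\nabla w\|^2_{L^2(\mathbb R^n)} .$$
Apply this to an $H^1(\mathbb R^n)$ extension $w$ of $(u-\langle u\rangle_{K_t})|_{K_t}$ with $\|\nabla w\|_2^2\le CF(t)$. For $\psi_\tau=|u-u_\tau|+d(u)$ we find
$$\int_\varepsilon^h\Big(\tau^{-2}\int_{K_{s+2h}}\psi_\tau^2\Big)\frac{d\tau}\tau\le CF(t).$$
Put $\mu=\log(h/\varepsilon)$. There is then $\tau\in[\varepsilon,\sqrt{\varepsilon h}]$ with
$$\int_{K_{s+2h}}\psi_\tau^2\le C\tau^2F(t)/\mu .$$
We also have $d(u_\tau)\le\psi_\tau$, $|\nabla u_\tau|\le C/\tau$, $\int_{K_{s+2h}}|\nabla\psi_\tau|^2\le CF(t)$ and $\tau/h\le \exp(-\mu/2)$. By (2.6) and (2.7), outside an event of probability at most
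$$Ch^{2-n}F(t)\big(\mu^{-1}+\mu^{-1/2}\exp(-\mu/2)\big)\le Ch^{2-n}F(t)/\mu,$$
we have $d(u_\tau)\le\delta$ on $\Gamma^2_y$ and $\psi_\tau\le\delta$ on $\Gamma^1_y$.

The first condition implies that $\Pi\circ u_\tau$ lifts on $\Gamma^2_y$. The second implies that the segment from $u(x)$ to $u_\tau(x)$ stays in $\{d\le\delta\}$ for $x\in\Gamma_y^1$. So $\Pi\circ u$ is homotopic to $\Pi\circ u_\tau$ on $\Gamma^1_y$, and it lifts too. ∎

## 3. Energy bound, clearing-out and higher integrability

Throughout this section $u\in\mathcal Q(\varepsilon,\ell)$.

**Proposition 3.1.** *If $K_{2r}(x)\subset K_1$, then $\Theta(x,r)\le C\log(2+r/\varepsilon)$.*

*Proof.* Rescale to $x=0$, $r=\frac12$. For all $\frac12\le s<t\le1$,
$$F(s)\le\theta F(t)+C(t-s)^{-2}\log(2+1/\varepsilon).$$
This follows from (2.4) if $t-s\ge3\varepsilon$, and from (2.1) otherwise. Apply (F2). ∎

**Proposition 3.2.** *There are $\eta>0$ and $\Lambda\ge4C_0$ such that each of the following conditions implies $\Theta(x,r)\le\Lambda$:*

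*(a) $K_{2r}(x)\subset K_1$ and $\Theta(x,2r)\le\eta\log(2r/\varepsilon)$;*

*(b) $K_{8r}(x)\subset K_1$ and $P(K_{8r}(x))\le\eta r^{n-2}$.*

*Proof.* (a) Rescale to $x=0$, $r=\frac12$, and put $L=\log(1/\varepsilon)$. Suppose that $F(1)\le\eta L$ and $F(\frac12)>\Lambda_1$, with $\eta<1$ small and $\Lambda_1>1$ large. In particular $L>1$. Let $\theta_1=(1+\theta)/2$ and define
$$t_0=1,\qquad F_j=F(t_j),\qquad h_j=(F_j/L)^{1/n}+F_j^{-1/4},\qquad t_{j+1}=t_j-3h_j .$$
We prove by induction that $t_j\ge\frac12$ and that $F_{i+1}\le\theta_1F_i$ for $i<j$.

If this holds for $j$, then $\theta_1^{i-j}\Lambda_1\le F_i\le\theta_1^i\eta L$ for $i\le j$. Hence
$$\sum_{i\le j}h_i\le C\big(\eta^{1/n}+\Lambda_1^{-1/4}\big),$$
which is as small as we wish, independently of $j$. In particular $t_{j+1}\ge\frac12$.

Also $h_j\ge L^{-1/4}\ge\sqrt\varepsilon$, so $\log(h_j/\varepsilon)\ge L/2$. By Lemma 2.3(b), the probability of not being liftable is at most $Ch_j^{2-n}F_j/L\le Ch_j^2\le\frac12$. Now (2.5) gives
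$$F_{j+1}\le\theta F_j+Ch_j^{-2}\le\theta F_j+CF_j^{1/2}\le\theta_1F_j .$$
This completes the induction. It follows that $F(\frac12)\le F_j\to0$, a contradiction. So (a) holds with some constants $\eta_a,\Lambda_a$.

(b) Rescale $K_{4r}(x)$ to $K_1$. Then $P(K_1)\le\eta$, and $F(1)\le C\log(2+1/\varepsilon)$ by Proposition 3.1. Let $k$ be a positive integer and $h=1/(6k)$. If $\varepsilon\le h$ and $\eta\le ch^{n-2}$, Lemma 2.3(a) lets us apply (2.5) in $k$ equal steps from $1$ to $\frac12$. We obtain
$$F(\tfrac12)\le C\theta^k\log(2+1/\varepsilon)+Ck^2 .$$
Choose first $k$ large, and then $\eta\le\eta_a$ and $\varepsilon_0$ small. For $\varepsilon\le\varepsilon_0$ we get $\Theta(0,\frac12)\le\eta_a\log\frac1{2\varepsilon}$, and (a) gives $\Theta(0,\frac14)\le\Lambda_a$. For $\varepsilon>\varepsilon_0$, use (2.1) and enlarge $\Lambda$. ∎

**Proposition 3.3.** *There is $q\in(1,2)$ such that, if $K_r(x)\subset K_1$ and $\Theta(x,r)\le\Lambda$, then*
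$$\int_{K_{r/4}(x)}e^q\le Cr^{n-2q}.$$

*Proof.* Rescale to $x=0$, $r=1$.

*Step 1: there is a constant $\Lambda'$ with $\Theta(y,\rho)\le\Lambda'$ whenever $K_\rho(y)\subset K_{1/2}$.* We have $\Theta(y,\frac12)\le2^n\Lambda$. By Proposition 3.2(a), the bound $\Theta(y,2^{-j})\le2^n\Lambda$ passes from $j$ to $j+1$ as long as $\eta\log(2^{-j}/\varepsilon)\ge2^n\Lambda$. At the remaining dyadic scales we have $2^{-j}\le C\varepsilon$, and (2.1) applies. Other radii are comparable to dyadic ones.

*Step 2: a Caccioppoli inequality.* Let $\alpha=n/(n+2)$. We claim that every $u\in\mathcal Q(\varepsilon,\ell)$ with $F(1)\le\Lambda'$, for any $\varepsilon>0$, satisfies
$$F(\tfrac12)\le CV,\qquad V:=\Big(\int_{K_1}e^\alpha\Big)^{1/\alpha}+\ell^2. \tag{3.1}$$
We may assume $V>0$. Let $\bar u=\langle u\rangle_{K_1}$. We have $2\alpha\ge1$ and $d(\bar u)\le\langle d(u)+|u-\bar u|\rangle_{K_1}$. The Sobolev–Poincaré and Hölder inequalities therefore give
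$$\int_{K_1}|u-\bar u|^2+\min\{1,\varepsilon^{-2}\}\,d(\bar u)^2\le CV. \tag{3.2}$$
By (F2), it suffices to find $\theta_2<1$ such that, for all $\frac12\le s<t\le1$ and $h=(t-s)/3$,
$$F(s)\le\theta_2F(t)+Ch^{-2n-4}V. \tag{3.3}$$
As before, we may assume $z<s$.

Suppose first that $h\ge\varepsilon$. Let $p\in N$ be nearest to $\bar u$. Then $\int_{K_1}|u-p|^2\le CV$ by (3.2). Set
$$\lambda^2=C_2h^{-n}\big(V+\sqrt{VF(t)}\big)$$
with $C_2$ large. By (2.6), with probability at least $\frac12$ we have $|u-p|\le\lambda$ on $\Gamma^1_y$. If $\lambda\le\delta$, then $\Pi$ has a Lipschitz lift on the ball $\bar B_\lambda(p)$, so each such $y$ is $C\lambda$-liftable. By (2.5),
$$F(s)\le\theta F(t)+C(\lambda^2h^{-2}+\ell^2).$$
If $\lambda>\delta$, the same inequality holds because $F(s)\le\Lambda'$. Young's inequality now gives (3.3).

Suppose next that $h<\varepsilon$. Let $w=\bar u$ if $z\le-1$, and let $w(x)=u(x',z)$ otherwise. In both cases
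$$\int_{K_1}|u-w|^2\le CV,\qquad F(w,K_1)\le Ch^{-2}V.$$
In the first case this follows from (3.2). In the second it follows from (Q2) and the Sobolev inequality for $u-w$, which vanishes on a cross-section of $K_1$.

Let $\chi\in C_c^\infty(K_t,[0,1])$ equal $1$ on $K_s$, with $|\nabla\chi|\le C/h$, and put $v=u+\chi(w-u)$. Then $d(v)\le d(w)+|u-w|$. Since $\varepsilon^{-2}\le h^{-2}$,
$$F(v,K_t)\le C(F(t)-F(s))+Ch^{-2}V .$$
Apply (Q3) on $K_t\cap\{x_n>z\}$ and fill the hole as in Lemma 2.2. This proves (3.3), and hence (3.1).

*Step 3.* By Step 1, we may apply (3.1) after rescaling any cube $K_\rho(y)\subset K_{1/2}$. This gives
$$\langle e+\ell^2\rangle_{K_{\rho/2}(y)}\le C\langle(e+\ell^2)^\alpha\rangle_{K_\rho(y)}^{1/\alpha}.$$
Conclude by (F3), decreasing $q$ if necessary. ∎

### Decomposition by scale

Fix a dyadic number $r_0=r_0(n)\le1/(1600\sqrt n)$, and assume $\varepsilon\le r_0$. For $x\in K_{1/4}$ define
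$$\rho(x)=\max\{r\le r_0:\ r\text{ dyadic},\ \Theta(x,r)\le\Lambda\},\qquad Z_r=\{x\in K_{1/4}:\rho(x)=r\}.$$
By (2.1) and $\Lambda\ge4C_0$, we have $\rho(x)\ge\varepsilon$. By maximality, $\Theta(x,r)>\Lambda$ for every dyadic $r\in(\rho(x),r_0]$. Call $K_{r/16}(x)$ an *$r$-cube* if $x\in Z_r$.

**Lemma 3.4.** *Let $r\in[\varepsilon,r_0]$ be dyadic.*

*(a) The set $Z_r$ is covered by at most $Cr^{2-n}\log(2/\varepsilon)/\log(2r/\varepsilon)$ $r$-cubes.*

*(b) The set $Z_r\cap K_{1/8}$ is covered by at most $Cr^{2-n}(1+P(K_{1/4}))$ $r$-cubes.*

*Proof.* Take a maximal subset $\{x_i\}$ of the set in question that is $r/16$-separated in the sup norm. The corresponding $r$-cubes cover the set. If $r=r_0$, their number is bounded.

If $r<r_0$, then $\Theta(x_i,2r)>\Lambda$. Proposition 3.2 gives
$$F(K_{4r}(x_i))\ge\eta r^{n-2}\log(4r/\varepsilon),\qquad P(K_{16r}(x_i))\ge\eta r^{n-2}.$$
The cubes $K_{16r}(x_i)$ have bounded overlap. They lie in $K_{1/2}$ in case (a), and in $K_{1/4}$ in case (b). Sum over $i$, using Proposition 3.1 in case (a). ∎

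Suppose that $Z_r\cap K_{1/8}$ is covered by $m_rr^{2-n}$ $r$-cubes for each $r$. Suppose also that a function $H\ge0$ satisfies $\int H^q\le Cr^{n-2q}$ on every $r$-cube. Chebyshev's inequality then gives
$$|\{x\in K_{1/8}:H>t\}|\le C\sum_{r\text{ dyadic}}m_r\min\{r^2,\ t^{-q}r^{2-2q}\}. \tag{3.4}$$

**Proof of Theorem 4.** The Euler–Lagrange system has constant coefficients, is strongly elliptic, and has right-hand side bounded by $C\varepsilon^{-2}$. Interior estimates at scale $\varepsilon$ give $|\nabla u|\le C/\varepsilon$ in $B_{3/2}$. This settles the case where $\varepsilon$ is bounded below.

Otherwise, a finite covering and a rescaling reduce us to estimating a map $u\in\mathcal Q(\varepsilon,0)$ on $K_{1/8}$, with $\varepsilon\le r_0$. The energy bound is Proposition 3.1. Since $r\ge\varepsilon$,
$$\frac{\log(2/\varepsilon)}{\log(2r/\varepsilon)}\le1+\frac{\log(1/r)}{\log2}.$$
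By Lemma 3.4(a) and Proposition 3.3, (3.4) holds with $H=e$ and $m_r\le C\log(2/r)$. Splitting the sum at $r=t^{-1/2}$ gives the bound $C\log(2+t)/t$. ∎

## 4. The endpoint estimate

We treat two normalized situations together.

* **Interior case.** Here $\Omega=\mathbb R^n$ and $\varphi=0$.
* **Boundary case.** Here $\Omega=\{x_n>\varphi(x')\}$, where $\varphi\in C^2(\mathbb R^{n-1})$, $\varphi(0)=0$ and $|\nabla\varphi|,|D^2\varphi|\le1$.

The map $\Phi(x)=(x',x_n-\varphi(x'))$ preserves volume and is 2-bi-Lipschitz. In this section we write
$$K_r(x)=\{y:|\Phi(y)-\Phi(x)|_\infty<r\},$$
so that $B_{r/2}(x)\subset K_r(x)\subset B_{2\sqrt nr}(x)$.

Let $0<\varepsilon\le r_0^4$ and $L=\log(1/\varepsilon)$. Let $u$ minimize $E_\varepsilon$ in $\Omega\cap K_2$ for its own boundary values, with $|u|\le M$. In the boundary case, assume that $u(x',\varphi(x'))=g(x')$ for $|x'|_\infty<2$, where $g$ is an $N$-valued $C^2$ map with $|\nabla g|+|D^2g|\le M$. Extend $u$ by $g(x')$ below the graph. Constants now depend only on $n,f,M$.

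The map $u$ solves
$$\Delta u=\varepsilon^{-2}Df(u)\quad\text{in }\Omega\cap K_2. \tag{4.1}$$
By the $W^{2,p}$ estimates at scale $\varepsilon$, it is smooth in $\Omega\cap K_2$, is $C^1$ up to $\partial\Omega\cap K_2$, and satisfies $|\nabla u|\le C/\varepsilon$ in $K_1$. Since $f$ is comparable to $d^2$ on $\bar B_M$, we have $u\circ\Phi^{-1}\in\mathcal Q(\varepsilon,M)$ for a suitable $A$.

We transport $e,F,P,\Theta,\rho,Z_r$ and the results of Section 3 by $\Phi$. The density $e$ is comparable to that of $E_\varepsilon$, and $P$ vanishes outside $\Omega$.

**Lemma 4.1.** *Every $r$-cube $K$ satisfies $\int_{\Omega\cap K}G^q\le Cr^{n-2q}$.*

*Proof.* Let $K=K_{r/16}(x)$, and dilate so that $r=1$. The new parameter, still called $\varepsilon$, is at most $1$. By Proposition 3.3 and the definition of $Z_r$,
$$\int_{K_{1/4}(x)}e^q\le C,\qquad\int_{K_{1/4}(x)}d(u)^2\le C\varepsilon^2 .$$

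Let $\phi$ be smooth and nondecreasing, with $\phi(t)=t$ for $t\le\delta/2$ and $\phi$ constant for $t\ge\delta$. Then $w=\phi(d(u))$ is Lipschitz and comparable to $d(u)$. It is smooth on the open set $\{w>0\}\subset\Omega$. On that set, (1.2) and (4.1) give
$$\Delta w\ge c\varepsilon^{-2}w\,\mathbf 1_{\{d(u)\le\delta/2\}}-C|\nabla u|^2\ge c\varepsilon^{-2}w-Ce. \tag{4.2}$$

Take $\chi\in C^2_c(K_{1/4}(x),[0,1])$ equal to $1$ on $K_{1/8}(x)$, with bounded $C^2$ norm. For $\kappa>0$, put $\xi(t)=(t^{q-1}-\kappa)_+$ and $\Xi(t)=\int_0^t\xi\le t^q$. The function $\chi\xi(w)$ is Lipschitz and compactly supported in $\{w>0\}$. Since $\xi$ is nondecreasing,
$$\int\chi\,\xi(w)\Delta w\le\int\Xi(w)\Delta\chi\le C\int_{K_{1/4}(x)}w^q\le C\varepsilon^q\le C\varepsilon^{2q-2}.$$
Multiply (4.2) by $\chi\xi(w)$, integrate, and let $\kappa\to0$. With Young's inequality,
$$c\varepsilon^{-2}\int\chi w^q\le C\varepsilon^{2q-2}+C\int\chi ew^{q-1}\le C\varepsilon^{2q-2}+\frac c2\varepsilon^{-2}\int\chi w^q .$$
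Thus $\varepsilon^{-2}d(u)$ is bounded in $L^q(K_{1/8}(x))$.

Finally, $|\Delta u|\le C\varepsilon^{-2}d(u)$ in $\Omega$. The interior and boundary $W^{2,q}$ estimates therefore bound $D^2u$ in $L^q(\Omega\cap K_{1/16}(x))$. ∎

**Lemma 4.2.** *For every $x\in K_{3/8}$,*
$$\int_0^{4r_0}r^{1-n}P(K_r(x))\,dr\le CL .$$

*Proof.* First let $x\in\bar\Omega\cap K_{1/2}$ and $r\le r_1:=1/100$. Put $I(r)=E_\varepsilon(u,\Omega\cap B_r(x))$. Proposition 3.1 gives $I(2r)\le Cr^{n-2}L$.

The stress tensor
$$T_{ij}=\big(\tfrac12|\nabla u|^2+\varepsilon^{-2}f(u)\big)\delta_{ij}-\partial_iu\cdot\partial_ju$$
is divergence free in $\Omega\cap K_2$. On $\partial\Omega$ we have $f(u)=0$, and the tangential gradient of $u$ is bounded. With $\nu$ the outer normal, every vector $X$ therefore satisfies
$$\big|TX\cdot\nu+\tfrac12|\partial_\nu u|^2X\cdot\nu\big|\le C|X|(1+|\partial_\nu u|)\quad\text{on }\partial\Omega . \tag{4.3}$$

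Apply the divergence theorem to $TX$ with $X=(0,\dots,0,\chi)$, where $\chi$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$. Since $\nu_n\le-1/\sqrt2$, (4.3) gives
$$\int_{\partial\Omega\cap B_r(x)}|\partial_\nu u|^2\le Cr^{-1}I(2r)+Cr^{n-1}\le Cr^{n-3}L. \tag{4.4}$$

Next take $X(y)=y-x$ on $\Omega\cap B_r(x)$. Since $x\in\bar\Omega$ and $|D^2\varphi|\le1$, we have $X\cdot\nu\ge-r^2$ on $\partial\Omega\cap B_r(x)$. There (4.3) yields $TX\cdot\nu\le C(r^2|\partial_\nu u|^2+1)$. Using (4.4), for almost every $r$ we obtain
$$(n-2)I(r)+2\varepsilon^{-2}\int_{\Omega\cap B_r(x)}f(u)\le rI'(r)+Cr^{n-1}L .$$
Hence
$$\big(r^{2-n}I(r)\big)'\ge c\,r^{1-n}P(B_r(x))-CL. \tag{4.5}$$
In the interior case the term $CL$ is absent. Integrating gives
$$\int_0^{r_1}r^{1-n}P(B_r(x))\,dr\le CL.$$

Now let $x\in K_{3/8}$ be arbitrary. If $\operatorname{dist}(x,\Omega)\ge r_1$, the integral in the lemma vanishes. Otherwise, a point $x^*\in\bar\Omega$ nearest to $x$ lies in $K_{1/2}$, and $\Omega\cap K_r(x)\subset B_{4\sqrt nr}(x^*)$. Since $16\sqrt n\,r_0\le r_1$, the lemma follows. ∎

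**Proposition 4.3.** *We have $F(K_{1/2})\le CL$, $P(K_{1/4})\le C$, and*
$$|\{x\in\Omega\cap K_{1/8}:G>t\}|\le C/t\qquad\text{for all }t>0 .$$
*Moreover, each $Z_r\cap K_{1/8}$ is covered by at most $Cr^{2-n}$ $r$-cubes.*

*Proof.* The first bound is Proposition 3.1.

*The potential where $\rho\ge\sqrt\varepsilon$.* For $r\ge\sqrt\varepsilon$, Lemma 3.4(a) covers $Z_r$ by $Cr^{2-n}$ $r$-cubes. Since $d(u)$ is bounded and $q<2$, we have $\varepsilon^{-2}d(u)^2\le C\varepsilon^{2q-2}G^q$ in $\Omega$. Lemma 4.1 gives
$$P(Z_r)\le C(\varepsilon/r)^{2q-2}.$$
The sum over dyadic $r\ge\sqrt\varepsilon$ is bounded.

*The potential on $Y=\{y\in K_{1/4}:\rho(y)<\sqrt\varepsilon\}$.* Let $y\in Y$, and let $r\in[\sqrt\varepsilon,r_0]$ be dyadic. Then $\Theta(y,r)>\Lambda$, so Proposition 3.2(a) gives $F(K_{2r}(y))\ge cr^{n-2}L$. There are at least $L/4$ such $r$, because $\varepsilon\le r_0^4$. Summing over the intervals $(2r,4r)$, we find
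$$\int_0^{4r_0}s^{1-n}F(K_s(y))\,ds\ge cL^2\qquad(y\in Y).$$
Integrate this over $Y$ against the measure $P$. The relation $x\in K_s(y)$ is symmetric in $x$ and $y$, so Fubini's theorem and Lemma 4.2 give
$$cL^2P(Y)\le\int_{K_{3/8}}e(x)\int_0^{4r_0}s^{1-n}P(K_s(x))\,ds\,dx\le CL\,F(K_{1/2})\le CL^2 .$$
Hence $P(K_{1/4})\le C$.

*The weak-type bound.* Lemma 3.4(b) now gives the covering statement at every scale $r\ge\varepsilon$. Apply (3.4) with $H=G\mathbf 1_\Omega$ and $m_r\le C$, using Lemma 4.1:
$$|\{x\in\Omega\cap K_{1/8}:G>t\}|\le C\sum_{r\le t^{-1/2}}r^2+Ct^{-q}\sum_{r>t^{-1/2}}r^{2-2q}\le\frac Ct .\qquad ∎$$

## 5. Proofs of the main results

**Proof of Theorem 1.** If $\varepsilon/r$ is bounded below, all the claims follow from interior $W^{2,p}$ estimates.

Otherwise, put $r'=r/(4\sqrt n)$ and cover $B_r$ by boundedly many cubes $K_{r'/8}(x_i)$ with $x_i\in B_r$. We have $K_{2r'}(x_i)\subset B_{3r/2}$. Rescaling by $r'$ puts us in the interior case of Section 4, and Proposition 4.3 gives (a) and (b).

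For (c), stay in the normalized setting. We may assume $\varepsilon\le s\le r_0/32$. Let $X$ be a maximal $2s$-separated subset of $\{x\in K_{1/8}:d(u(x))\ge\kappa\}$. It suffices to show $\#X\le C_\kappa s^{2-n}$.

For $x\in X$, the gradient bound gives $E_\varepsilon(u,B_\varepsilon(x))\ge c_\kappa\varepsilon^{n-2}$. By the interior form of (4.5), $E_\varepsilon(u,B_s(x))\ge c_\kappa s^{n-2}$. Hölder's inequality then gives
$$\int_{B_s(x)}e^q\ge c_\kappa s^{n-2q}.$$
Let $\tau\ge16s$ be dyadic. The balls $B_s(x)$ with $x\in X$ in a given $\tau$-cube $K_{\tau/16}(y)$ are disjoint and lie in $K_{\tau/4}(y)$. By Propositions 3.3 and 4.3,
$$\#(X\cap Z_\tau)\le C_\kappa\tau^{2-n}(\tau/s)^{n-2q}=C_\kappa s^{2-n}(s/\tau)^{2q-2}.$$
The sum over such $\tau$ is at most $C_\kappa s^{2-n}$.

The remaining points $x\in X$ have $\rho(x)<16s$. For the dyadic $\tau\in[16s,32s)$, they satisfy $P(K_{8\tau}(x))\ge\eta\tau^{n-2}$ by Proposition 3.2(b). These cubes lie in $K_{1/4}$ and have bounded overlap, so there are at most $Cs^{2-n}$ such points. This proves (c).

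It remains to remove the $L^\infty$ hypothesis for the Landau–de Gennes potential. We use the Keller–Osserman argument. There is $M_0=M_0(a_0,b_0,c_0)$ such that $Q:Df(Q)\ge\frac{c_0}2|Q|^4$ for $|Q|\ge M_0$. A local minimizer $Q$ in a domain $\Omega$ lies in $H^1_{\rm loc}\cap L^4_{\rm loc}$ and solves (4.1) weakly. By Kato's inequality, $w=(|Q|-M_0)_+$ satisfies
$$\Delta w\ge\frac{c_0}{2\varepsilon^2}w^3 .$$
So $w$ is subharmonic and locally bounded, and $Q$ is smooth.

On a ball $B_R(x_0)\Subset\Omega$, the function $C\varepsilon R/(R^2-|x-x_0|^2)$ satisfies the reverse inequality when $C^2\ge(4n+16)/c_0$. It tends to infinity at the boundary of the ball. The comparison principle gives
$$|Q(x_0)|\le M_0+\frac{C\varepsilon}{\operatorname{dist}(x_0,\partial\Omega)}. \tag{5.1}$$
Since $\varepsilon\le r$, this bounds $Q$ on $B_{3r/2}$, which is all that was used above. ∎

**Proof of Corollary 2.** The maps are locally uniformly bounded, by (5.1) or by hypothesis. For $\varepsilon$ bounded below, elliptic estimates give both assertions. For small $\varepsilon$, the $L^{2,\infty}$ bound follows from Theorem 1(a). It remains to prove compactness on $K_{1/8}$ for a sequence $u_k$ in the normalized interior setting.

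Fix a dyadic $s\le r_0$, and divide $K_{1/8}$ into cubes of side $s/32$. Call one of these cubes *good* for $u_k$ if it contains a point $x$ with $\rho(x)\ge s$. Such a cube lies in $K_{\rho(x)/16}(x)$, so Lemma 4.1 bounds $u_k$ in $W^{2,q}$ on it by a constant $C(s)$. By Proposition 4.3, the other cubes have total volume at most $C\sum_{r<s}r^2\le Cs^2$.

Along a subsequence, the family of good cubes is independent of $k$, and $\nabla u_k$ converges in $L^1$ on them by Rellich's theorem. A diagonal argument as $s\to0$ gives convergence of $\nabla u_k$ in measure on $K_{1/8}$. The $L^{2,\infty}$ bound upgrades this to convergence in $L^p$ for every $p<2$. Along a further subsequence, the maps themselves converge in $L^p$ by Rellich's theorem. ∎

**Proof of Theorem 3.** The function $d_\Sigma$ is 1-Lipschitz. Fix $c_1=c_1(n,\Omega)>0$ small. To each $x\in\bar\Omega$ we assign a chart as in Section 4.

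* If $\operatorname{dist}(x,\partial\Omega)\le c_1d_\Sigma(x)/100$, use a boundary chart of scale $c_1d_\Sigma(x)$, centred at a nearest boundary point.
* Otherwise, use an interior chart of scale $c_1d_\Sigma(x)/(400\sqrt n)$, centred at $x$.

In both cases, the set $K_{1/8}$ of the chart contains the ball $B^x=B_{c_2d_\Sigma(x)}(x)$ for a fixed $c_2>0$. The set $K_2$ of the chart lies in $B_{d_\Sigma(x)/2}(x)$, so the rescaled boundary data are bounded in $C^2$.

We claim that
$$t\,|\{G>t\}\cap\Omega\cap B^x|+\frac1{\varepsilon^2}\int_{\Omega\cap B^x}f(u)+\frac{E_\varepsilon(u,\Omega\cap B^x)}{\log(2/\varepsilon)}\le Cd_\Sigma(x)^{n-2}. \tag{5.2}$$
Suppose $d_\Sigma(x)\ge C_3\varepsilon$, with $C_3$ large. Then the boundary data in the chart are $N$-valued, and the rescaled parameter is at most $r_0^4$. Proposition 4.3 gives (5.2).

If $d_\Sigma(x)<C_3\varepsilon$, the rescaled parameter is comparable to $1$. The $W^{2,p}$ estimates then give $\int_{\Omega\cap B^x}(G+\varepsilon^{-2}f(u))\le Cd_\Sigma(x)^{n-2}$, which again implies (5.2).

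By Vitali's covering lemma, $\bar\Omega$ is covered by balls $B^{x_i}$ whose concentric fifths are disjoint. For each dyadic $s\le1$, the hypothesis on $\Sigma$ shows that at most $Cs^{-\beta}$ of the centres satisfy $s/2<d_\Sigma(x_i)\le s$. Summing (5.2) gives the bound $C\sum_ss^{n-2-\beta}$, which is finite because $\beta<n-2$. ∎

## 6. Sharpness

**The Lorentz exponent is optimal.** Consider three-dimensional Landau–de Gennes minimizers $Q_\varepsilon$ whose energy measures, divided by $\log\frac1\varepsilon$, have a nonzero limit in the interior. By [Can, Theorem 1 and Proposition 2] (see also [FWW, §5]), a subsequence converges in $H^1_{\rm loc}$ away from a locally finite union of segments. The limit $Q_0$ is homotopically nontrivial on almost every small circle around the interior of such a segment.

Nontrivial loops in $N$ have length bounded below. So on the cylinder $T_s$ of radius $s$ around a fixed subsegment,
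$$\int_{T_s}|\nabla Q_0|\ge cs\ge c'|T_s|^{1/2}\qquad\text{for all small }s.$$
On the other hand, every $w\in L^{2,\gamma}$ with $\gamma<\infty$ satisfies $\int_U|w|=o(|U|^{1/2})$ as $|U|\to0$. Hence $\nabla Q_0\notin L^{2,\gamma}_{\rm loc}$. By the Fatou property of Lorentz spaces, $\nabla Q_\varepsilon$ is unbounded in $L^{2,\gamma}_{\rm loc}$ for every $\gamma<\infty$.

**The finiteness of $\pi_1(N)$ cannot be dropped.** Take $f(u)=\frac14(1-|u|^2)^2$ on $\mathbb C$. Let $u_\varepsilon$ minimize $E_\varepsilon$ in $B_2$ with boundary values $\exp(ikx_1)$. Then $|u_\varepsilon|\le1$.

As $\varepsilon\to0$, these maps converge in $H^1$ to an $S^1$-valued minimizer of the Dirichlet energy. Lifting to $\mathbb R$ shows that this minimizer is $\exp(ikx_1)$. Its gradient has modulus $k$, which is arbitrary. So Theorem 1(a) fails for $N=S^1$.
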